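\documentclass[11pt]{llncs}
\usepackage{geometry,amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{How Much Do Value Queries Reveal?\\ Tight Bounds for Sketching XOS and Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A sketch of a valuation over $m$ items estimates the value of every bundle to within a given factor. For subadditive valuations, demand queries yield the factor $\tilde O(\sqrt m)$, while deterministic algorithms with polynomially many value queries cannot achieve $m^{1-\eps}$. This paper determines, up to constants, what randomized algorithms can achieve with polynomially many value queries. The best factor is $\Theta(\sqrt{m\log m})$ for XOS valuations and $\Theta(m^{2/3}/\log^{1/3}m)$ for subadditive valuations. In polynomial time we attain the first bound, and $O(m^{2/3})$ in place of the second. Thus randomization gains a polynomial factor, and the two classes are polynomially separated even though they are pointwise within a logarithmic factor of each other. The subadditive lower bound builds on a construction of Roughgarden, Talgam-Cohen and Vondr\'ak, and holds even for valuations within a factor $1+\eps$ of XOS.
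\end{abstract}

\section{Introduction}

Eliciting a bidder's preferences is a basic task in combinatorial auctions. Goemans et al.~\cite{GHIM09} formalized one version of it. We are given oracle access to a valuation $v$ over a set $M$ of $m$ items. After polynomially many queries, we must output a function $\tilde v$ with $\tilde v(S)\le v(S)\le\alpha\tilde v(S)$ for \emph{every} bundle $S$. Such a function is called an $\alpha$-sketch, or an approximation of $v$ everywhere.

What is known depends on the valuation class and on the oracle. There are three main results:
(i) for submodular valuations, value queries give $\alpha=\tilde O(\sqrt m)$, and the exponent is optimal \cite{GHIM09,SF11};
(ii) for the larger classes of XOS and subadditive valuations, demand queries give $\alpha=\tilde O(\sqrt m)$ \cite{BDFKNR12,CD17};
(iii) for subadditive valuations, no \emph{deterministic} algorithm with polynomially many value queries achieves $\alpha=m^{1-\eps}$, for any constant $\eps>0$ \cite{BDFKNR12}.

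The most valuable single item in a bundle already gives an $m$-sketch. Result (iii) has therefore been read as saying that value queries yield only trivial sketches of subadditive valuations (see, e.g.,~\cite{CD17}). It does not apply to randomized algorithms, however. To our knowledge, their optimal exponent has been known only to lie between $1/2$ and $1$, for XOS as well as for subadditive valuations.

\emph{The goal of this paper is to determine how well a randomized algorithm can sketch XOS and subadditive valuations using value queries alone.}

The question is also a test of robustness. Every subadditive valuation is pointwise within a factor $O(\log m)$ of an XOS valuation \cite{Dob07,BR11}, so one might expect the two answers to agree up to logarithms. Roughgarden, Talgam-Cohen and Vondr\'ak~\cite{RTV17} showed, for welfare maximization, that pointwise closeness need not preserve guarantees in the value oracle model. We use their idea to show that here the two exponents differ.

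\subsection{Our Results}

We find the optimal factor for both classes, up to constants.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}
\hline
~Class~ & ~Lower bound~ & ~Polynomially many queries~ & ~Polynomial time~\\
\hline
~XOS & $\Omega(\sqrt{m\log m})$ & $O(\sqrt{m\log m})$ & $O(\sqrt{m\log m})$\\
~Subadditive~ & ~$\Omega(m^{2/3}/\log^{1/3}m)$~ & $O(m^{2/3}/\log^{1/3}m)$ & $O(m^{2/3})$\\
\hline
\end{tabular}
\end{center}

We first prove the lower bounds (Theorems~\ref{thm:sub-lb} and~\ref{thm:xos-lb}). The construction of \cite{RTV17} takes an additive function supported on a hidden random set and adds a constant offset. It then replaces the value of each typical bundle by a number that depends only on the bundle's size. In \cite{RTV17} the offset keeps the result pointwise close to linear. We observe that a large enough offset also keeps it \emph{subadditive}.

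This explains the exponent $2/3$. Suppose that each item appears to be worth about $k/m$, and let $T$ be a random bundle of size $k$. The value of $T$ can be raised to $k$ without being noticed. It can also be lowered to the level of the offset. The overlap of a query with $T$ fluctuates by about $\sqrt k$, so an offset of about $(k/m)\sqrt k$ suffices. For $k=m^{2/3}$ this is a constant, and an algorithm cannot tell whether $T$ is worth $k$ or $O(1)$.

We next give polynomial time algorithms (Theorems~\ref{thm:xos-ub} and~\ref{thm:sub-ub}). Both maintain a random bundle and repeatedly double the inclusion probability of an item whose expected marginal value is small. When no such item remains, the marginals certify lower bounds on all bundles at once. For XOS valuations the certificate is an $\ell_1$ bound on the marginals. For subadditive valuations we have an $\ell_2$ bound instead, and this accounts for the different exponents.

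Finally, we gain the remaining factor $\log^{1/3}m$ for subadditive valuations by raising the probabilities of many items at once (Theorem~\ref{thm:sub-opt}). This algorithm makes polynomially many queries, but we do not know how to implement it in polynomial time.

\subsection{Related Work and Organization}

\emph{Sketching valuations.} For submodular valuations, Goemans et al.~\cite{GHIM09} achieve the factor $O(\sqrt m\log m)$, and Svitkina and Fleischer~\cite{SF11} prove a lower bound of $\Omega(\sqrt{m/\log m})$. The closest work to ours is that of Badanidiyuru et al.~\cite{BDFKNR12}. Besides (ii) and (iii), they show that the exponent $1/2$ cannot be improved for polynomial-size sketches of XOS valuations, whatever the oracle. Cohavi and Dobzinski~\cite{CD17} give faster algorithms, built from oracles for cardinality-constrained maximization and for approximate XOS clauses. We borrow their division of labor, in which single items handle small values and a separate structure handles each larger scale. Learning valuations from random examples is studied in \cite{BH18,BCIW12}.

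\emph{Hiding a set from value queries.} Planting an unusually valuable random set is a standard technique \cite{MSV08}, as is planting an unusually cheap one \cite{GHIM09,SF11}. We plant both on the same set and against the same baseline. The use of an offset to absorb the resulting errors comes from \cite{RTV17}.

\emph{Marginal values.} Our $\ell_1$ certificate is a form of the self-bounding property of XOS functions \cite{Von10}. This property fails for subadditive functions, an obstacle that also arises in recent work on budget-feasible mechanisms \cite{ABL26}. Our $\ell_2$ certificate is an application of Bessel's inequality in the biased Fourier basis (see \cite{OD14}). Gaining a logarithmic factor from events of inverse-polynomial probability is an idea used in \cite{SF11} for submodular minimization problems.

\subsubsection{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:lb} proves the two lower bounds. Section~\ref{sec:poly} gives the polynomial time algorithms, and Section~\ref{sec:opt} gives the algorithm with the optimal factor for subadditive valuations. Section~\ref{sec:open} lists open questions. The sampling estimates are deferred to Appendix~\ref{app:sampling}.

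\section{Preliminaries}\label{sec:prelim}

\subsubsection{Model and Notation.}
A \emph{valuation} is a monotone function $v:2^M\to\mathbb R_+$ with $v(\emptyset)=0$. We write $v(j)$ for $v(\{j\})$, and $S+j$ and $S-j$ for adding and removing an item. A \emph{value query} returns $v(S)$ for a chosen bundle $S$. Throughout, $\log$ has base~$2$, and $m$ is sufficiently large in terms of any fixed constants.

\begin{definition}
A function $\tilde v$ is an \emph{$\alpha$-sketch} of $v$ if $\tilde v(S)\le v(S)\le\alpha\tilde v(S)$ for all $S\subseteq M$. A randomized algorithm \emph{$\alpha$-sketches} a class if, for every valuation in the class, it outputs an $\alpha$-sketch with probability at least $2/3$.
\end{definition}

Our lower bounds place no limit on running time or on the size of the sketch. Our algorithms succeed with probability $1-2^{-\Omega(m)}$. Their sketches consist of $m$ numbers and $O(m\log m)$ bundles, and can be evaluated in polynomial time. Arithmetic on oracle answers has unit cost.

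\subsubsection{Valuation Classes.}
A valuation is \emph{subadditive} if $v(S\cup S')\le v(S)+v(S')$ for all $S,S'$. It is \emph{XOS} if it is the maximum of finitely many additive functions with nonnegative weights, called \emph{clauses}. Submodular valuations are XOS, and XOS valuations are subadditive \cite{LLN06}. The class XOS is closed under sums and maxima. It contains $S\mapsto\varphi(|S\cap A|)$ for every bundle $A$ and every concave nondecreasing $\varphi$ with $\varphi(0)=0$. In particular it contains $S\mapsto\one[S\ne\emptyset]$.

As in \cite{RTV17}, a valuation $v$ is \emph{$\eps$-close} to XOS if some XOS valuation $w$ satisfies $w(S)\le v(S)\le(1+\eps)w(S)$ for all $S$.

\subsubsection{Random Bundles.}
For $N\subseteq M$ and $x\in[0,1]^N$, let $R\sim x$ contain each $j\in N$ independently with probability $x_j$. The \emph{multilinear extension} of $v$ is $V(x)=\E[v(R)]$. It is nondecreasing and affine in each coordinate, with
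\[
\partial_jV(x)=\E[v(R+j)-v(R-j)].
\]

\section{Two Lower Bounds}\label{sec:lb}

How far can the value of a bundle move without any query detecting it? This section gives one answer for subadditive valuations and another for XOS valuations. Both use the same planting argument.

\subsection{One Hidden Bundle, Two Valuations}

Fix an integer $d\ge1$; the algorithm may make $m^d$ queries. Put
\[
\Lambda=(d+1)\log m,\qquad b=4(d+1).
\]
Let $k$ be a real parameter with $\sqrt m\le k\le m^{2/3}$, and let $p=k/m$. The hidden bundle $T$ contains each item independently with probability $p$.

\begin{definition}
A bundle $S$ with $s=|S|$ and $X=|S\cap T|$ is \emph{typical} for $T$ if:
\begin{enumerate}
\item[(T1)] $X\le\max\{\Lambda,6ps\}$;
\item[(T2)] $X\le b$ whenever $s\le\Lambda^2$;
\item[(T3)] $|X-ps|\le2\sqrt{k\Lambda}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:typical}
Every fixed bundle is typical with probability at least $1-4m^{-(d+1)}$.
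\end{lemma}

\begin{proof}
The variable $X$ is binomial with mean $ps\le k$. The Chernoff bound $\Pr[X\ge t]\le2^{-t}$ holds for $t\ge6ps$, so (T1) fails with probability at most $2^{-\Lambda}=m^{-(d+1)}$.

If $s\le\Lambda^2$, then $ps\le m^{-1/4}$. Hence $\Pr[X\ge b]\le(ps)^b\le m^{-(d+1)}$.

For (T3), let $t=2\sqrt{k\Lambda}$, which is at most $k$. Bernstein's inequality bounds the failure probability by $2\exp(-t^2/(2k+2t/3))\le2e^{-4\Lambda/3}\le2m^{-(d+1)}$. \qed
\end{proof}

\begin{lemma}\label{lem:twins}
Let $\mathcal C$ be a class containing all XOS valuations, let $g$ be an XOS valuation, and let $K>0$. Suppose that for every $T\subseteq M$:
\begin{enumerate}
\item[(a)] $g(S)\ge|S\cap T|$ for every typical $S$;
\item[(b)] some $v_T\in\mathcal C$ agrees with $g$ on all typical bundles and has $v_T(T)\le K$.
\end{enumerate}
Then no algorithm with at most $m^d$ value queries $\alpha$-sketches $\mathcal C$ for $\alpha<k/(2K)$.
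\end{lemma}

\begin{proof}
Let $u_T(S)=\max\{g(S),|S\cap T|\}$. This valuation is XOS, and by (a) it agrees with $g$ on typical bundles.

Fix the algorithm's random coins and answer its first $m^d$ queries according to $g$. These queries do not depend on $T$. By Lemma~\ref{lem:typical}, they are all typical with probability at least $1-4/m$. By Chebyshev's inequality, $|T|\ge k/2$ with probability at least $1-4/k$.

When both events hold, the runs on $u_T$ and on $v_T$ coincide and return the same $\tilde v$. It cannot be an $\alpha$-sketch of both valuations, since that would give
\[
k/2\le u_T(T)\le\alpha\tilde v(T)\le\alpha v_T(T)\le\alpha K.
\]
Averaged over $T$ and the coins, the success probabilities on $u_T$ and $v_T$ therefore sum to at most $1+o(1)$. For a correct algorithm they would sum to at least $4/3$. \qed
\end{proof}

\subsection{Subadditive Valuations}

\begin{theorem}\label{thm:sub-lb}
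Fix an integer $d\ge1$ and $\eps\in(0,1]$. Any randomized algorithm that $\alpha$-sketches subadditive valuations with at most $m^d$ value queries has $\alpha=\Omega(m^{2/3}/\log^{1/3}m)$. This holds even if the valuations are also promised to be $\eps$-close to XOS.
\end{theorem}

\begin{proof}
Choose $k=(m^2/\Lambda)^{1/3}$, so that $p\sqrt{k\Lambda}=1$. Let
\[
B=14+28/\eps+4d,\qquad r(s)=\min\{s/\Lambda,\Lambda\}.
\]
Note that $B\ge42$ and $B\ge b$. The baseline is the XOS valuation
\[
g(S)=B\cdot\one[S\ne\emptyset]+r(|S|)+6p|S|.
\]
We check the two conditions of Lemma~\ref{lem:twins}, with $\mathcal C$ the class of subadditive valuations that are $\eps$-close to XOS. Write $s=|S|$ and $X=|S\cap T|$.

\emph{Condition (a).} Let $S\ne\emptyset$ be typical. If $s\le\Lambda^2$, then $X\le b\le g(S)$. Otherwise $r(s)=\Lambda$, and $g(S)\ge\Lambda+6ps\ge X$.

\emph{Condition (b).} Define an XOS valuation that ignores $T$:
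\[
a(S)=r(|S\setminus T|)+\frac{6p}{1-p}|S\setminus T|.
\]
Put $v_T(\emptyset)=0$, and for $S\ne\emptyset$ let
\[
v_T(S)=\operatorname{median}\{\,B+a(S)-14,\ g(S),\ B+a(S)+14\,\}.
\]
A median of nondecreasing functions is nondecreasing, so $v_T$ is a valuation. Also $v_T(T)\le B+14$.

The offset makes $v_T$ subadditive. For nonempty $S,S'$, since $B\ge42$,
\begin{align*}
v_T(S\cup S')&\le B+14+a(S)+a(S')\\
&\le(B-14+a(S))+(B-14+a(S'))\le v_T(S)+v_T(S').
\end{align*}
The valuation $w(S)=(B-14)\one[S\ne\emptyset]+a(S)$ is XOS. For $S\neq\emptyset$ we have $w(S)\le v_T(S)\le w(S)+28\le(1+\eps)w(S)$. Thus $v_T\in\mathcal C$.

It remains to show that $v_T(S)=g(S)$ for typical $S\ne\emptyset$, that is, $|g(S)-B-a(S)|\le14$. For the linear terms, (T3) gives
\[
\Big|6ps-\frac{6p}{1-p}(s-X)\Big|=\frac{6p\,|X-ps|}{1-p}\le\frac{12}{1-p}\le13.
\]
For the other terms, we claim that $0\le r(s)-r(s-X)\le1$. If $X\le\Lambda$, this holds because $r$ has slope at most $1/\Lambda$. If $X>\Lambda$, then $X\le6ps$ by (T1). Hence $s-X\ge X(\frac1{6p}-1)\ge\Lambda^2$, and $r(s)=r(s-X)=\Lambda$.

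Lemma~\ref{lem:twins} now gives $\alpha\ge k/(2B+28)$. \qed
\end{proof}

\subsection{XOS Valuations}

An offset does not turn an approximately XOS function into an XOS function, so we build the clauses of $v_T$ explicitly. The baseline now grows by the same amount at each of $\Theta(\log m)$ size scales. Each scale requires a constant amount of weight on $T$. Since an XOS valuation takes a maximum over clauses, these amounts do not add up.

\begin{theorem}\label{thm:xos-lb}
Fix an integer $d\ge1$. Any randomized algorithm that $\alpha$-sketches XOS valuations with at most $m^d$ value queries has $\alpha=\Omega(\sqrt{m\log m})$.
\end{theorem}

\begin{proof}
Choose $k=\frac15\sqrt{m\ln m}$ and let $s_1=\Lambda/p$, so that $\Lambda^2\le s_1\le m$. Define
\[
h(s)=\begin{cases}s/\Lambda,&0\le s\le s_1,\\ \big(1+\ln(s/s_1)\big)/p,&s\ge s_1.\end{cases}
\]
Its derivative is $1/\max\{\Lambda,ps\}$, so $h$ is increasing and concave. The baseline is the XOS valuation $g(S)=b\cdot\one[S\ne\emptyset]+h(|S|)$.

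\emph{Condition (a).} We have
\[
h(m)=\frac mk\Big(1+\ln\frac k\Lambda\Big)\ge\frac{m\ln m}{3k}\ge6k.
\]
By concavity, $h(s)\ge6ps$ for all $s\le m$. Also $h(s)\ge\Lambda$ for $s\ge\Lambda^2$. So (a) follows from (T1) for bundles larger than $\Lambda^2$, and from (T2) for the others.

\emph{Condition (b).} For every nonempty typical bundle $Q$ we construct a clause $a_Q$, supported on $Q$, such that
\begin{equation}\label{eq:clause}
a_Q(Q)=h(|Q|),\qquad a_Q(S)\le h(|S|)\ \text{ for all }S,\qquad a_Q(T)\le12.
\end{equation}
Given these clauses, $v_T(S)=b\cdot\one[S\ne\emptyset]+\max_Qa_Q(S)$ is XOS, agrees with $g$ on typical bundles, and has $v_T(T)\le b+12$.

Write $s=|Q|$, $X=|Q\cap T|$ and $t=|S\cap Q|$. For the middle requirement in \eqref{eq:clause} it suffices to show $a_Q(S)\le h(t)$.

Suppose first that $s\le es_1$. Give every item of $Q$ the weight $h(s)/s$. Then $a_Q(S)=th(s)/s\le h(t)$ by concavity. If $s\le s_1$, then $X\le6\Lambda$ and $a_Q(T)=X/\Lambda\le6$. If $s_1<s\le es_1$, then $X\le6ps$ and $h(s)\le2/p$, so $a_Q(T)\le12$.

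Suppose next that $s>es_1$. Then $h(s)>2/p$ and $X\le6ps\le s/5$. Give the items of $Q\cap T$ the weight $\beta$ and the items of $Q\setminus T$ the weight $\omega$, where
\[
\beta=\frac2{ps},\qquad\omega=\frac{h(s)-\beta X}{s-X}.
\]
Then $a_Q(Q)=h(s)$ and $a_Q(T)=\beta X\le12$. Since $\beta s\le h(s)$ and $s-X\ge4s/5$, we have $\beta\le\omega\le\frac54h(s)/s$.

If $t\ge s/2$, then $t>s_1$, and
\[
h(s)-h(t)=\frac{\ln(s/t)}p\le\frac{s-t}{pt}\le\beta(s-t).
\]
Every item of $Q$ has weight at least $\beta$, so $a_Q(S)\le h(s)-\beta(s-t)\le h(t)$.

If $t<s/2$, we use $h(s/2)=h(s)-(\ln2)/p\ge(1-\frac{\ln2}2)h(s)\ge\frac58h(s)$. By concavity,
\[
h(t)\ge\frac{2t}s\,h(s/2)\ge\frac54\cdot\frac{t\,h(s)}s\ge\omega t\ge a_Q(S).
\]
This proves \eqref{eq:clause}. Lemma~\ref{lem:twins} gives $\alpha\ge k/(2b+24)$. \qed
\end{proof}

\section{Positive Results in Polynomial Time}\label{sec:poly}

In Section~\ref{sub:sep} we reduce sketching to finding a bundle of small value outside of which every large bundle is valuable. In Section~\ref{sub:doubling} we find such bundles and prove the following two theorems.

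\begin{theorem}[XOS]\label{thm:xos-ub}
There is a randomized polynomial time algorithm that uses only value queries and $8\sqrt{m\lceil\log m\rceil}$-sketches XOS valuations.
\end{theorem}

\begin{theorem}[Subadditive]\label{thm:sub-ub}
There is a randomized polynomial time algorithm that uses only value queries and $20m^{2/3}$-sketches subadditive valuations.
\end{theorem}

\subsection{Separators}\label{sub:sep}

Call a valuation on $N\subseteq M$ \emph{unit-bounded} if every single item has value at most~$1$.

\begin{definition}
Let $k$ be a positive integer. A bundle $U\subseteq N$ is a \emph{$(k,\tau)$-separator} of a valuation $v$ on $N$ if $v(U)\le k$, and $v(T)\ge\tau$ for every $T\subseteq N\setminus U$ with $|T|=k$.
\end{definition}

For an item $j$ with $v(j)>0$, let $N_j=\{i\in M:v(i)\le v(j)\}$. Let $v_j$ be the restriction of $v/v(j)$ to $N_j$. It is unit-bounded, and it is XOS or subadditive whenever $v$ is.

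\begin{lemma}\label{lem:reduction}
Let $v$ be subadditive and $\alpha\ge1$. Suppose we are given the values of all single items, and a $(k,k/\alpha)$-separator $U_{j,k}$ of $v_j$ for every $j$ with $v(j)>0$ and every power of two $k\in[\alpha,m]$. These data determine a $4\alpha$-sketch of $v$.
\end{lemma}

\begin{proof}
Put $\tilde v(S)=0$ if $S$ has no item of positive value; then $v(S)=0$ as well. Otherwise let $j$ be a most valuable item of $S$, so that $S\subseteq N_j$. Put
\[
\tilde v(S)=v(j)\cdot\max\big(\{1\}\cup\{k/\alpha:\ |S\setminus U_{j,k}|\ge k\}\big).
\]
Monotonicity and the definition of a separator give $\tilde v(S)\le v(S)$.

Let $y=v(S)/v(j)$, so $y\le m$. If $y\le4\alpha$, then $v(S)\le4\alpha\tilde v(S)$. Otherwise choose a power of two $k\in[y/4,y/2)$, which lies in $[\alpha,m]$. By subadditivity,
\[
y\le v_j(U_{j,k})+|S\setminus U_{j,k}|\le k+|S\setminus U_{j,k}|.
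\]
Hence $|S\setminus U_{j,k}|>k$, and $\tilde v(S)\ge v(j)k/\alpha\ge v(S)/(4\alpha)$. \qed
\end{proof}

From now on, $v$ is a unit-bounded subadditive valuation on a set $N$ of at most $m$ items, and $k$ is an integer with $\alpha\le k\le m$. We seek a $(k,k/\alpha)$-separator. The reduction needs $O(m\log m)$ of them, so a failure probability of $2^{-\Omega(m)}$ for each is enough.

\subsection{The Doubling Algorithm}\label{sub:doubling}

The algorithm is specified by a tolerance function $\theta:(0,1]\to[1/m,\infty)$. Let $J=\lceil\log m\rceil$.

\begin{quote}
\textbf{Algorithm 1.} Set $x_j=2^{-J}$ for all $j\in N$, and repeat the following steps.
\begin{enumerate}
\item For every $j$ with $x_j<1$, compute an estimate $D_j$ of $\partial_jV(x)$ to within $1/m$.
\item If some such $j$ has $D_j\le2\theta(x_j)$, double $x_j$ for one such $j$. Otherwise stop and output $U=\{j:x_j=1\}$.
\end{enumerate}
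\end{quote}

There are at most $mJ+1$ rounds. By Lemma~\ref{lem:est1} in Appendix~\ref{app:sampling}, the estimates take polynomial time and are all accurate with probability $1-2^{-\Omega(m)}$. We assume below that they are accurate.

\subsubsection{Proof Idea.}
Every doubling is cheap, so the items that reach probability $1$ have small joint value. Every other item ends with a large expected marginal value. For submodular valuations, large marginals immediately give lower bounds on the values of bundles. The next lemma records the state at termination, and the two after it supply such lower bounds for XOS and for subadditive valuations.

\begin{lemma}\label{lem:doubling}
When Algorithm 1 stops, every $j\in N\setminus U$ has $x_j\le1/2$ and $\partial_jV(x)\ge\theta(x_j)$. Moreover,
\[
v(U)\le1+3m\sum_{i=1}^J2^{-i}\theta(2^{-i}).
\]
\end{lemma}

\begin{proof}
At termination, each $j\notin U$ has $x_j\le1/2$ and $\partial_jV(x)>2\theta(x_j)-1/m\ge\theta(x_j)$.

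Initially $V(x)\le\sum_jx_j\le1$. Since $V$ is affine in $x_j$, doubling $x_j$ increases it by exactly $x_j\partial_jV(x)\le3x_j\theta(x_j)$. Each item is doubled at most once from each of the values $2^{-J},\dots,2^{-1}$. At the end the random bundle always contains $U$, so $v(U)\le V(x)$. \qed
\end{proof}

\begin{lemma}\label{lem:l1}
If $v$ is XOS, then for all $x\in[0,1]^N$ and $T\subseteq N$,
\[
\sum_{j\in T}x_j\,\partial_jV(x)\le v(T).
\]
\end{lemma}

\begin{proof}
Fix a bundle $R$ and a clause $a$ with $a(R)=v(R)$. For $j\in R$ we have $v(R)-v(R-j)\le a(R)-a(R-j)=a(j)$. Therefore
\[
\sum_{j\in T}\one[j\in R]\big(v(R)-v(R-j)\big)\le a(T)\le v(T).
\]
For $R\sim x$, the $j$th summand has expectation $x_j\partial_jV(x)$. \qed
\end{proof}

\begin{lemma}\label{lem:l2}
If $v$ is subadditive, then for all $x\in[0,1]^N$ and $T\subseteq N$,
\[
\sum_{j\in T}x_j(1-x_j)\big(\partial_jV(x)\big)^2\le\frac{v(T)^2}4.
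\]
\end{lemma}

\begin{proof}
Let $R\sim x$ and $Y=v(R)-v(R\setminus T)-v(T)/2$. Monotonicity and subadditivity give $|Y|\le v(T)/2$. For each $j\in T$ with $0<x_j<1$, let
\[
\xi_j=\frac{\one[j\in R]-x_j}{\sqrt{x_j(1-x_j)}}.
\]
These variables are orthonormal, have mean zero, and are independent of $R\setminus T$. Hence
\[
\E[Y\xi_j]=\E[v(R)\xi_j]=\sqrt{x_j(1-x_j)}\,\partial_jV(x).
\]
By Bessel's inequality, $\sum_j\E[Y\xi_j]^2\le\E[Y^2]\le v(T)^2/4$. Items with $x_j\in\{0,1\}$ contribute nothing to the sum in the statement. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:xos-ub}]
Let $\alpha=2\sqrt{mJ}$ and $\theta(q)=1/(\alpha q)$. This is at least $1/m$ because $\alpha\le k\le m$. By Lemma~\ref{lem:doubling},
\[
v(U)\le1+3mJ/\alpha=1+\tfrac34\alpha\le k.
\]
Every $j\notin U$ has $x_j\partial_jV(x)\ge1/\alpha$. By Lemma~\ref{lem:l1}, $v(T)\ge|T|/\alpha$ for all $T\subseteq N\setminus U$. So $U$ is a $(k,k/\alpha)$-separator, and Lemma~\ref{lem:reduction} completes the proof. \qed
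\end{proof}

\begin{proof}[of Theorem~\ref{thm:sub-ub}]
Let $\alpha=5m^{2/3}$ and $\theta(q)=\sqrt k/(\alpha\sqrt q)$, which is again at least $1/m$. We have $\sum_{i\ge1}2^{-i/2}<2.5$ and $k\ge\alpha$. So Lemma~\ref{lem:doubling} gives
\[
v(U)\le1+\frac{7.5\,m\sqrt k}\alpha\le1+\frac{7.5\,m}{\alpha^{3/2}}\,k\le1+0.7k\le k.
\]
Every $j\notin U$ has $x_j(1-x_j)(\partial_jV(x))^2\ge k/(2\alpha^2)$. If $T\subseteq N\setminus U$ and $|T|=k$, then Lemma~\ref{lem:l2} gives $v(T)^2/4\ge k^2/(2\alpha^2)$. In particular $v(T)\ge k/\alpha$. So $U$ is a $(k,k/\alpha)$-separator, and Lemma~\ref{lem:reduction} applies. \qed
\end{proof}

\section{The Optimal Factor for Subadditive Valuations}\label{sec:opt}

Theorems~\ref{thm:sub-lb} and~\ref{thm:sub-ub} differ by a factor of $\log^{1/3}m$. This section shows that the lower bound is the correct one.

\begin{theorem}\label{thm:sub-opt}
There is a randomized algorithm that makes polynomially many value queries and $16(m^2/\ln m)^{1/3}$-sketches subadditive valuations.
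\end{theorem}

\subsubsection{Proof Idea.}
The derivatives of $V$ describe what happens when the overlap of $R$ with a bundle $T$ shifts by about one standard deviation. A polynomial number of samples also contains shifts of $\sqrt{\ln m}$ standard deviations. By reweighting one common sample, we can evaluate such a shift for all $T$ simultaneously. We therefore raise the probabilities of $k$ items at a time.

\medskip
Set
\[
\alpha=4(m^2/\ln m)^{1/3},\qquad\tau=k/\alpha\ge1,\qquad\delta=\sqrt{(\ln m)/k}.
\]
Let $H$ be the least integer with $(H\delta)^2\ge1/2$. Since $\delta=o(1)$, we have $H\ge2$ and $(H\delta)^2\le1$. Each item has a \emph{level} in $\{1,\dots,H\}$, and an item $j$ at level $i$ has $x_j=(i\delta)^2$. A bundle is \emph{eligible} if it consists of exactly $k$ items, all below level $H$. For eligible $T$, let $x^T$ be obtained by raising each item of $T$ by one level, and let
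\[
\Delta_T=V(x^T)-V(x).
\]

\begin{quote}
\textbf{Algorithm 2.} Put every item at level $1$, and repeat the following steps.
\begin{enumerate}
\item For every eligible $T$, compute an estimate $D_T$ of $\Delta_T$ to within $1$.
\item If some eligible $T$ has $D_T\le2\tau$, replace $x$ by $x^T$ for one such $T$. Otherwise stop and output the set $U$ of items at level $H$.
\end{enumerate}
\end{quote}

The following lemma, proved in Appendix~\ref{app:sampling}, shows that Step 1 needs few queries even though there may be exponentially many eligible bundles.

\begin{lemma}\label{lem:est2}
With $O(m^{21})$ value queries one can estimate all the $\Delta_T$ to within $1$, with failure probability at most $(2/e^2)^m$.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:sub-opt}]
Each move increases the sum of the levels by $k$, and $H-1<1/(\sqrt2\,\delta)$. So the number of moves is at most
\[
\frac{m(H-1)}k\le\frac m{\sqrt{2k\ln m}}\le m.
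\]
By Lemma~\ref{lem:est2}, the algorithm makes polynomially many queries, and all estimates are accurate with probability $1-2^{-\Omega(m)}$. Assuming this, we show that $U$ is a $(k,\tau)$-separator. Lemma~\ref{lem:reduction} then gives the theorem.

Let $T\subseteq N\setminus U$ have size $k$. It is eligible at termination, so $\Delta_T>2\tau-1\ge\tau$. The bundle $R\setminus T$ has the same distribution under $x$ and under $x^T$. Therefore
\[
V(x^T)\le\E[v(R\setminus T)]+v(T)\le V(x)+v(T),
\]
and $v(T)\ge\Delta_T\ge\tau$.

It remains to bound $v(U)$. Initially $V(x)\le m\delta^2$, and each move adds at most $2\tau+1\le3\tau$. Using $k\ge\alpha$ and $\alpha^{3/2}=8m/\sqrt{\ln m}$, at termination we have
\[
\frac{V(x)}k\le\frac{m\ln m}{k^2}+\frac{3m}{\alpha\sqrt{2k\ln m}}\le o(1)+\frac3{8\sqrt2}\le\frac12.
\]
Let $W$ be a uniformly random subset of $U$. Since $x_j\ge1/2$ on $U$, we have $V(x)\ge\E[v(W)]$. The bundles $W$ and $U\setminus W$ have the same distribution, and $v(W)+v(U\setminus W)\ge v(U)$. Hence $v(U)\le2\E[v(W)]\le2V(x)\le k$. \qed
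\end{proof}

\section{Conclusions and Open Questions}\label{sec:open}

With randomization, value queries give nontrivial sketches of all subadditive valuations. For XOS valuations they match the exponent $1/2$ attained with demand queries. For subadditive valuations the optimal exponent is $2/3$, and it remains $2/3$ for subadditive valuations within any fixed factor $1+\eps$ of XOS. Three questions remain:
\begin{itemize}
\item[$\bullet$] Can the factor $O(m^{2/3}/\log^{1/3}m)$ be attained in polynomial time? Our implementation of Algorithm 2 searches over all eligible bundles.
\item[$\bullet$] How many rounds of adaptive queries are needed to attain the exponents $1/2$ and $2/3$?
\item[$\bullet$] What is the optimal factor for subadditive valuations that are $\eps$-close to XOS when $\eps$ is polynomially small in $m$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABL26} I. Anagnostides, K. Bhawalkar, C. Liaw, A. Mehta, G. Velegkas, W. Zheng. From compensation design to budget-feasible mechanisms: A constant approximation for subadditive valuations. arXiv:2608.04337, 2026.

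\bibitem{BDFKNR12} A. Badanidiyuru, S. Dobzinski, H. Fu, R. Kleinberg, N. Nisan, T. Roughgarden. Sketching valuation functions. SODA 2012, 1025--1035.

\bibitem{BCIW12} M.-F. Balcan, F. Constantin, S. Iwata, L. Wang. Learning valuation functions. COLT 2012.

\bibitem{BH18} M.-F. Balcan, N. Harvey. Submodular functions: Learnability, structure, and optimization. SIAM J. Comput. 47(3):703--754, 2018.

\bibitem{BR11} K. Bhawalkar, T. Roughgarden. Welfare guarantees for combinatorial auctions with item bidding. SODA 2011.

\bibitem{CD17} K. Cohavi, S. Dobzinski. Faster and simpler sketches of valuation functions. ACM Trans. Algorithms 13(3), 2017.

\bibitem{Dob07} S. Dobzinski. Two randomized mechanisms for combinatorial auctions. APPROX 2007.

\bibitem{GHIM09} M. Goemans, N. Harvey, S. Iwata, V. Mirrokni. Approximating submodular functions everywhere. SODA 2009.

\bibitem{LLN06} B. Lehmann, D. Lehmann, N. Nisan. Combinatorial auctions with decreasing marginal utilities. Games Econ. Behav. 55(2), 2006.

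\bibitem{MSV08} V. Mirrokni, M. Schapira, J. Vondr\'ak. Tight information-theoretic lower bounds for welfare maximization in combinatorial auctions. EC 2008.

\bibitem{OD14} R. O'Donnell. Analysis of Boolean Functions. Cambridge University Press, 2014.

\bibitem{RTV17} T. Roughgarden, I. Talgam-Cohen, J. Vondr\'ak. When are welfare guarantees robust? APPROX 2017. arXiv:1608.02402.

\bibitem{SF11} Z. Svitkina, L. Fleischer. Submodular approximation: Sampling-based algorithms and lower bounds. SIAM J. Comput. 40(6), 2011.

\bibitem{Von10} J. Vondr\'ak. A note on concentration of submodular functions. arXiv:1005.2791, 2010.

\end{thebibliography}

\appendix
\section{Sampling Estimates}\label{app:sampling}

Both algorithms draw fresh samples in every round. The bounds below therefore hold conditionally on the past, and a union bound over the rounds applies.

\begin{lemma}\label{lem:est1}
With $2m^3$ value queries one can estimate $\partial_jV(x)$ to within $1/m$, with failure probability at most $2e^{-2m}$.
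\end{lemma}

\begin{proof}
Since $v$ is monotone, subadditive and unit-bounded, $v(R+j)-v(R-j)\in[0,1]$. Average $m^3$ independent samples and apply Hoeffding's inequality. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:est2}]
For an eligible bundle $T$, define the likelihood ratio
\[
\lambda_T(R)=\prod_{j\in T\cap R}\frac{x^T_j}{x_j}\prod_{j\in T\setminus R}\frac{1-x^T_j}{1-x_j}.
\]
Let $Z_T=v(R)(\lambda_T(R)-1)$, where $R\sim x$. Then $\E[Z_T]=\Delta_T$, and the single query $v(R)$ determines $Z_T$ for every $T$.

An item $j\in T$ at level $i$ has $x_j=i^2\delta^2<1/2$ and $x_j^T-x_j=(2i+1)\delta^2\le3i\delta^2$. By independence,
\[
\E[\lambda_T(R)^2]=\prod_{j\in T}\Big(1+\frac{(x_j^T-x_j)^2}{x_j(1-x_j)}\Big)\le(1+18\delta^2)^k\le m^{18}.
\]
Since $v(R)\le m$ and $\E[\lambda_T(R)]=1$, it follows that $\E[Z_T^2]\le m^{20}$.

We use the standard median-of-means estimator. Draw $16m+1$ independent groups of $4m^{20}$ samples each, and let $D_T$ be the median of the group averages of $Z_T$. By Chebyshev's inequality, each average is within $1$ of $\Delta_T$ with probability at least $3/4$. By Hoeffding's inequality, the median fails to be within $1$ with probability at most $e^{-(16m+1)/8}\le e^{-2m}$. A union bound over the at most $2^m$ eligible bundles completes the proof. \qed
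\end{proof}

\end{document}
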